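\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tautwo}{\tau^{(2)}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Positivity of twisted $L^2$-torsion from sutured hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duan proved that a compact orientable irreducible 3-manifold with infinite fundamental group and empty or incompressible toral boundary has positive $L^2$-torsion under every twist by a representation into $\SL(n,\C)$. We give a short proof. Cutting along a surface cannot increase the product of the Fuglede--Kadison determinants of the boundary maps, and Gabai's hierarchy cuts the manifold, or a finite cover of it, down to a product. The convexity lemma behind this inequality also yields continuity of the torsion on upper triangular representations.
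\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N$ is a compact connected orientable irreducible 3-manifold whose fundamental group is infinite and whose boundary is empty or consists of incompressible tori. Lott and L\"uck \cite{LL} deduced from geometrization that the $L^2$-Betti numbers of $N$ vanish. Twisting the $L^2$-chain complex by characters leads to the $L^2$-Alexander torsion \cite{DFL}, which Liu \cite{Liu} and L\"uck \cite{LuckTwist} showed to be positive. B\'enard and Raimbault \cite{BR} treated two-dimensional twists near the holonomy of a hyperbolic structure.

Any representation $\rho\colon\pi_1(N)\to\SL(n,\C)$ determines a number
\[\tautwo(N,\rho)\in[0,+\infty),\]
which is nonzero exactly when the twisted complex is weakly acyclic and of determinant class. We reprove the following theorem of Duan \cite[Theorem 1.1]{Duan}. We allow representations into $\GL(n,\C)$. The value of the torsion then depends on a cellular basis, but its positivity does not.

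\begin{thm}\label{A}
For $N$ as above and every homomorphism $\rho\colon\pi_1(N)\to\GL(n,\C)$, we have $\tautwo(N,\rho)>0$.
\end{thm}

The proof in \cite{Duan} has two branches. For graph manifolds the torsion is computed from Seifert invariants and gluing formulas. All other manifolds are handled by the virtual fibering theorem, together with Liu's convexity theorem for determinants over residually finite groups \cite[Theorem 5.1]{Liu}.

We use a single induction instead. Replace the alternating product defining the torsion by the plain product $\delta$ of the same determinants. This does not affect positivity, and a two-line differentiation shows that $\delta$ cannot increase when a manifold is cut along a surface (Proposition \ref{cut}). Gabai's sutured hierarchy \cite{Gabai} ends in a product, where positivity is trivial. Weak acyclicity and determinant class are obtained together, and even the untwisted case is not assumed.

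When $b_1(N)>0$, and so whenever $N$ has boundary, Gabai's theorem is the only substantial result from 3-manifold topology that we need. In particular, neither geometrization nor virtual fibering is used. When $N$ is a rational homology sphere we first pass to a finite cover with positive first Betti number. The existence of that cover does rest on geometrization and on Agol's work \cite{Agol}.

The same differentiation gives the second result of \cite{Duan}.

\begin{thm}\label{B}
For $N$ as above, the function $\rho\mapsto\tautwo(N,\rho)$ is continuous on the set of upper triangular representations in $\Hom(\pi_1(N),\SL(n,\C))$.
\end{thm}

Several of the ideas have earlier sources. That the chain complex of a cut-open manifold is a leading term of the original complex appears in work of Ben Aribi, Friedl and Herrmann \cite{BFH} and of Duan \cite{DuanSut}, which is the work closest to ours. In \cite{DuanSut} the $L^2$-acyclicity of taut sutured manifolds is an input, supplied by Herrmann \cite{Herrmann} through virtual fibering. Here the leading term is used to prove acyclicity. The induction along a hierarchy is modelled on Gabai's construction of foliations and on Juh\'asz's nonvanishing theorem for sutured Floer homology \cite{Juhasz}. The differentiation is the standard proof of Brown's theorem that the logarithm of the Fuglede--Kadison determinant is subharmonic \cite{Brown,HS}. It replaces Liu's convexity theorem, and the resulting inequality is of the Jensen type studied by Arveson \cite{Arveson}.

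Section \ref{s2} fixes notation and proves the convexity lemma. Section \ref{s3} contains the cutting inequality. Theorem \ref{A} is proved in Section \ref{s4} and Theorem \ref{B} in Section \ref{s5}.

\section{Notation and an analytic lemma}\label{s2}

\subsection{Twisting based chain complexes}
Let $G$ be a countable group and $\rho\colon G\to\GL(n,\C)$ a homomorphism. A \emph{based complex} $C$ is a finite chain complex of finitely generated free left $\C G$-modules with chosen bases. In each boundary matrix, replace every entry $\sum c_g\,g$ by the $n\times n$ block $\sum c_g\,\rho(g)g$, and let the new matrices act from the right on rows with entries in $\ell^2(G)$. This defines a Hilbert chain complex $C^\rho$. It is the completion of $C\otimes_\C\C^n$ with the diagonal action, as in \cite{LuckTwist,Duan}. The construction is an additive functor, so it preserves chain homotopy equivalences.

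Explicitly, $C^\rho$ has an orthonormal basis $(g\sigma,a)$, where $g\in G$, $\sigma$ is a basis element of $C$, and $1\le a\le n$. For any $\C G$-linear map $f\colon C\to C$,
\begin{equation}\label{entries}
f(g\sigma)=\sum_{g',\sigma'}c_{g'\sigma'}\,g'\sigma'
\quad\Longrightarrow\quad
f^\rho(g\sigma,a)=\sum_{g',\sigma',b}c_{g'\sigma'}\,\rho(g^{-1}g')_{ab}\,(g'\sigma',b).
\end{equation}

\subsection{Determinants and $L^2$-torsion}
Let $A$ be a bounded $G$-equivariant operator on $\ell^2(G)^m$. Its von Neumann trace is $\tr A=\sum_{i=1}^m\langle Ae_i,e_i\rangle$, where $\{ge_i\}$ is the standard orthonormal basis. Let $\mu$ be the spectral measure of $A^*A$ with respect to $\tr$. Then $\mu(\{0\})$ is the von Neumann dimension $\dim\ker A$, and the Fuglede--Kadison determinant $\det A\in[0,+\infty)$ is given by $2\log\det A=\int_{(0,\infty)}\log\lambda\,d\mu(\lambda)$. For $\eps>0$ put
\[F_\eps(A)=\tr\log(\eps+A^*A).\]
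This is norm continuous in $A$. By monotone convergence,
\begin{equation}\label{detlimit}
F_\eps(A)-(\dim\ker A)\log\eps\ \searrow\ 2\log\det A\qquad(\eps\searrow0).
\end{equation}

Let $E$ be a finite complex of finitely generated free Hilbert modules. Write $\bigoplus_pE_p=\ell^2(G)^m$. We regard each boundary map $\partial_p$ as an operator on this sum, and put $\partial=\sum_p\partial_p$. The complex is \emph{weakly acyclic} if its $L^2$-Betti numbers vanish, and \emph{of determinant class} if every $\det\partial_p$ is positive.

\begin{defn}
If $E$ is weakly acyclic and of determinant class, set
\[\tautwo(E)=\prod_p(\det\partial_p)^{(-1)^p},\qquad \delta(E)=\prod_p\det\partial_p .\]
Otherwise set $\tautwo(E)=\delta(E)=0$.
\end{defn}

Thus $\tautwo(E)>0$ if and only if $\delta(E)>0$. The advantage of $\delta$ is that one formula covers all cases:
\begin{equation}\label{deltalimit}
2\log\delta(E)=\lim_{\eps\searrow0}\Big(F_\eps(\partial)-\frac m2\log\eps\Big).
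\end{equation}
To see this, note that the sum of the $L^2$-Betti numbers is $2\dim\ker\partial-m$. If this is positive, then \eqref{detlimit} shows that the limit is $-\infty$. If it is zero, the limit is $2\log\det\partial$. Finally $\det\partial=\prod_p\det\partial_p$, because $\partial^*\partial$ preserves degrees.

We use three textbook properties; see \cite[Theorems 2.19, 3.14 and 3.35]{LuckBook}.
\begin{enumerate}
\item[(a)] Positivity of $\tautwo$ is invariant under chain homotopy equivalence.
\item[(b)] For a subgroup $G_1\le G$ of finite index, $E$ has positive torsion over $G$ if and only if it has positive torsion over $G_1$.
\item[(c)] Let $E'\subset E$ be a subcomplex, and give $E/E'$ the quotient inner product. If $E'$ and $E/E'$ have positive torsion, then $\tautwo(E)=\tautwo(E')\,\tautwo(E/E')$.
\end{enumerate}
Property (c) is needed only for Theorem \ref{B}.

\subsection{The convexity lemma}
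Call a unitary operator on $\ell^2(G)^m$ \emph{diagonal} if every $ge_i$ is an eigenvector. Such an operator need not be equivariant. However, conjugation by it commutes with functional calculus and preserves diagonal matrix entries. So two equivariant operators that are conjugate by a diagonal unitary have the same $F_\eps$, the same kernel dimension and the same determinant.

\begin{lem}\label{convex}
Let $z\mapsto A(z)$ be a holomorphic map from $\C$ to the bounded equivariant operators on $\ell^2(G)^m$. Suppose that $A(s+it)$ is conjugate to $A(s)$ by a diagonal unitary, for all $s,t\in\R$. Then $s\mapsto F_\eps(A(s))$ is convex on $\R$ for every $\eps>0$.
\end{lem}

\begin{proof}
The function $u(z)=F_\eps(A(z))$ is smooth and depends only on $s=\operatorname{Re}z$, so $u_{ss}=4u_{z\bar z}$. Put $B=dA/dz$ and $P=(\eps+A^*A)^{-1}$. For a smooth family $X$ of positive invertible equivariant operators, the derivative of $\tr\log X$ is $\tr(X^{-1}\dot X)$. Since $P_z=-PA^*BP$, we get
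\begin{align*}
u_{\bar z}&=\tr(PB^*A),\\
u_{z\bar z}&=\tr\big(PB^*B-PA^*BPB^*A\big)=\tr\big(BPB^*\,(1-APA^*)\big).
\end{align*}
The operator $BPB^*$ is positive. So is $1-APA^*$, because $\|AP^{1/2}\|\le1$. The trace of a product of two positive operators is nonnegative, so $u_{ss}\ge0$.
\end{proof}

\section{Twisted $L^2$-torsion under cutting}\label{s3}

Let $M$ be a compact triangulated manifold and $R\subset\partial M$ a subcomplex. Let $\widehat M\to M$ be a \emph{$G$-cover}, meaning a principal $G$-bundle. Neither $M$ nor $\widehat M$ is assumed connected. Hats will denote preimages in covers. After orienting and lifting the simplices outside $R$, the chain complex $C_*(\widehat M,\widehat R;\C)$ is based, and we put
\[\tautwo(M,R;\rho)=\tautwo\big(C_*(\widehat M,\widehat R)^\rho\big),\qquad \delta(M,R;\rho)=\delta\big(C_*(\widehat M,\widehat R)^\rho\big).\]
By (a), positivity of these numbers is independent of the triangulation and the basis. It is also unaffected when $R$ is replaced by a deformation retract. The torsion $\tautwo(N,\rho)$ is the case $M=N$, $R=\emptyset$, with the universal cover.

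Let $S\subset M$ be a properly embedded two-sided hypersurface which is a subcomplex. Cutting along $S$ produces a manifold $M'$, two disjoint copies $S_+,S_-\subset\partial M'$ of $S$, and a gluing map $q\colon M'\to M$. We pull back the triangulation and the $G$-cover along $q$, and put
\begin{equation}\label{Rprime}
R'=q^{-1}(R)\cup S_-.
\end{equation}
A simplex of $M$ has one preimage in $M'$ unless it lies in $S$. In that case it has one preimage in $S_+$ and one in $S_-$. Hence $q$ is a bijection from the simplices of $M'$ outside $R'$ to the simplices of $M$ outside $R$. We choose bases which correspond under this bijection.

\begin{prop}\label{cut}
If every component of $\widehat M$ is simply connected, then
\[\delta(M,R;\rho)\ \ge\ \delta(M',R';\rho).\]
\end{prop}

\begin{proof}
Use $q$ to identify the based modules underlying $C_*(\widehat M,\widehat R)$ and $C_*(\widehat M',\widehat R')$. Their differentials are related by
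\[\partial=\partial'+\beta.\]
Here $\beta$ takes the faces of a simplex that lie in $\widehat S_-$ but not over $R$, with their signs, and replaces each by the simplex of $\widehat S_+$ to which it is glued.

Every loop in $\widehat M$ is null-homotopic, so it has algebraic intersection number zero with $\widehat S$. Counting intersections along paths from a base point in each component therefore defines a locally constant \emph{height} $h\colon\widehat M'\to\Z$ with
\[h(x_+)=h(x_-)+1\quad\text{whenever }x_+\in\widehat S_+\text{ is glued to }x_-\in\widehat S_-.\]
The map $\partial'$ preserves the height of simplices, and $\beta$ raises it by exactly one. By \eqref{entries} the same holds after twisting, if the basis vector $(x,a)$ is given the height of the simplex $x$. Put
\[A(z)=(\partial')^\rho+e^z\beta^\rho,\qquad U_t(x,a)=e^{ith(x)}(x,a).\]
Then $A(s+it)=U_tA(s)U_t^{-1}$, so $F_\eps(A(s))$ is convex in $s$ by Lemma \ref{convex}. As $s\to-\infty$ it tends to the finite limit $F_\eps((\partial')^\rho)$. A convex function on $\R$ with a finite limit at $-\infty$ is nondecreasing. Taking $s=0$ gives
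\[F_\eps(\partial^\rho)\ \ge\ F_\eps\big((\partial')^\rho\big).\]
Both operators act on the same space $\ell^2(G)^m$. Subtract $\frac m2\log\eps$ and apply \eqref{deltalimit}.
\end{proof}

For a circle cut at a point, the proposition says that the polynomial $\det(I-z\rho(g))$ has Mahler measure at least $1$.

\section{Positivity for 3-manifolds}\label{s4}

\subsection{Manifolds with positive first Betti number}
We use sutured manifolds as defined in \cite[Sections 2--4]{Gabai} and \cite[Section 0]{GabaiII}, and recall the features that matter here.

A sutured manifold $(M,\gamma)$ has its boundary divided as $R_+(\gamma)\cup\gamma\cup R_-(\gamma)$, where $\gamma$ is a union of annuli and tori. If it is \emph{taut}, then in particular $R_\pm(\gamma)$ are incompressible. A \emph{decomposition} $(M,\gamma)\overset S\rightsquigarrow(M',\gamma')$ cuts $M$ along a properly embedded oriented surface $S$. Its definition includes the following two points.
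\begin{enumerate}
\item[(i)] No component of $\partial S$ bounds a disk in $R_\pm(\gamma)$, and no component of $S$ is a disk with boundary in $R_\pm(\gamma)$.
\item[(ii)] The surface $R_\pm(\gamma')$ is obtained from $q^{-1}(R_\pm(\gamma))\cup S_\pm$ by removing a collar of part of its boundary. This collar becomes part of $\gamma'$.
\end{enumerate}
Thus, up to a collar, $R_-$ changes by the rule \eqref{Rprime}.

We regard $N$ as a sutured manifold with $\gamma=\partial N$ and $R_\pm=\emptyset$. It is taut because $N$ is irreducible. Gabai's existence theorem for hierarchies then reads as follows.

\begin{thm}[{Gabai \cite[Theorem 4.2]{Gabai}}]\label{gabai}
If $b_1(N)>0$, there is a sequence of decompositions of taut sutured manifolds
\[(N,\partial N)=(M_0,\gamma_0)\overset{S_1}\rightsquigarrow(M_1,\gamma_1)\overset{S_2}\rightsquigarrow\cdots\overset{S_k}\rightsquigarrow(M_k,\gamma_k)\]
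such that $(M_k,R_-(\gamma_k))\cong(\Sigma\times[0,1],\Sigma\times\{0\})$ for some compact surface $\Sigma$.
\end{thm}

The next fact is well known. We include the argument because Proposition \ref{cut} depends on it.

\begin{lem}\label{inj}
If $(M,\gamma)\overset S\rightsquigarrow(M',\gamma')$ is a decomposition with $(M',\gamma')$ taut, then $q\colon M'\to M$ is $\pi_1$-injective on each component.
\end{lem}

\begin{proof}
By the loop theorem and van Kampen's theorem, it suffices to show that $S$ is incompressible. A compressing disk would lift to $M'$, with boundary an essential curve in $S_+$ or $S_-$, say in $S_-$. By (ii) the surface $R'=q^{-1}(R_-(\gamma))\cup S_-$ is incompressible, so this curve bounds a disk $D\subset R'$. Since $D\not\subset S_-$, the interior of $D$ contains a component of $\partial S_-$. An innermost one bounds either a disk in $R_-(\gamma)$ or a disk component of $S$ with boundary in $R_-(\gamma)$. Both contradict (i).
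\end{proof}

\begin{thm}\label{betti}
If $b_1(N)>0$, then $\tautwo(N,\rho)>0$ for every $\rho\colon\pi_1(N)\to\GL(n,\C)$.
\end{thm}

\begin{proof}
Let $G=\pi_1(N)$ and take a hierarchy as in Theorem \ref{gabai}. Pull the universal cover of $N$ back along the gluing maps to obtain $G$-covers $\widehat M_i\to M_i$. Their components are simply connected by Lemma \ref{inj}. Write $R_i=R_-(\gamma_i)$. We show by downward induction on $i$ that $\delta(M_i,R_i;\rho)>0$.

The product $M_k$ deformation retracts to $R_k$. So $C_*(\widehat M_k,\widehat R_k)$ is homotopy equivalent to the zero complex, and (a) gives the claim for $i=k$.

Assume the claim for some $i\ge1$. Triangulate $M_{i-1}$ so that $R_{i-1}$ and $S_i$ are subcomplexes. Cutting $(M_{i-1},R_{i-1})$ along $S_i$ gives a pair $(M_i,R')$ as in \eqref{Rprime}, and $R'$ deformation retracts to $R_i$ by (ii). By Proposition \ref{cut} and (a),
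\[\delta(M_{i-1},R_{i-1};\rho)\ \ge\ \delta(M_i,R';\rho)\ >\ 0.\]
This completes the induction. Since $(M_0,R_0)=(N,\emptyset)$, the theorem follows.
\end{proof}

\subsection{Rational homology spheres}
If $\partial N\ne\emptyset$ then $b_1(N)>0$ by duality, so only closed manifolds remain. We use the virtual positivity of the first Betti number: \emph{a closed orientable irreducible 3-manifold with infinite fundamental group has an irreducible finite cover with $b_1>0$}. This follows from geometrization, classical results on Seifert and toroidal manifolds, and \cite[Theorem 9.2]{Agol} for hyperbolic manifolds. See \cite{AFW} for an account.

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{betti} we may assume that $N$ is closed. Let $N_1\to N$ be a cover as above, with fundamental group $G_1\le G=\pi_1(N)$, and lift a triangulation of $N$ to $N_1$. The two manifolds have the same universal cover $\widehat N$, and both twisted complexes are completions of $C_*(\widehat N)\otimes_\C\C^n$ with the diagonal action. Hence the twisted complex of $N$, restricted to $G_1$, differs from that of $N_1$ only by a change of $\C G_1$-basis. Theorem \ref{betti} gives $\tautwo(N_1,\rho|_{G_1})>0$, and then (a) and (b) give $\tautwo(N,\rho)>0$.
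\end{proof}

\section{Continuity on upper triangular representations}\label{s5}

Let $G=\pi_1(N)$. Fix a triangulation and a basis of $C=C_*(\widehat N)$, so that $\tautwo(N,\chi)$ is defined for every character $\chi\colon G\to\C^\times$. If $\omega$ is a unitary character, then \eqref{entries} shows that
\begin{equation}\label{unitary}
\partial_p^{\,\omega\chi}=U\,\partial_p^{\,\chi}\,U^{-1},\qquad\text{where }U(g\sigma)=\omega(g)\,g\sigma .
\end{equation}
Since $U$ is diagonal, $\tautwo(N,\chi)=\tautwo(N,|\chi|)$.

\begin{prop}\label{characters}
The function $\phi\mapsto\tautwo(N,e^\phi)$ is continuous on $H^1(N;\R)=\Hom(G,\R)$.
\end{prop}

\begin{proof}
Let $\partial_p(\phi)$ denote $\partial_p$ twisted by $e^\phi$. For real classes $\phi$ and $\psi$, the family $z\mapsto\partial_p(\phi+z\psi)$ satisfies the hypothesis of Lemma \ref{convex}, by \eqref{unitary}. So $F_\eps(\partial_p(\phi))$ is convex in $\phi$.

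By Theorem \ref{A}, every complex $C^{e^\phi}$ is weakly acyclic. Therefore $\dim\ker\partial_p(\phi)$ is determined by the numbers of simplices and does not depend on $\phi$. By \eqref{detlimit}, $\log\det\partial_p(\phi)$ is a pointwise limit of convex functions of $\phi$. It is finite everywhere, again by Theorem \ref{A}. A finite convex function on a finite-dimensional vector space is continuous. Now take the alternating sum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We reduce to characters as in \cite[Section 5]{Duan}. Let $\rho$ be upper triangular, with diagonal characters $\chi_1,\dots,\chi_n$. By \eqref{entries}, for each $j$ the basis vectors $(g\sigma,a)$ with $a\ge j$ span a subcomplex of $C^\rho$. The successive quotients are the complexes $C^{\chi_j}$, which have positive torsion by Theorem \ref{A}. Property (c) and \eqref{unitary} give
\[\tautwo(N,\rho)=\prod_{j=1}^n\tautwo(N,\chi_j)=\prod_{j=1}^n\tautwo\big(N,e^{\log|\chi_j|}\big).\]
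Each class $\log|\chi_j|\in H^1(N;\R)$ is a continuous function of $\rho$, so Proposition \ref{characters} finishes the proof.
\end{proof}

\end{document}
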